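\documentclass[a4paper,12pt]{article}

\usepackage[left=2cm,right=2cm,top=2cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}
\usepackage{hyperref}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\vv}{\varphi}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ip}[thm]{Inverse Problem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf A short proof of stability for the inverse\\[0.2cm]
Sturm-Liouville problem on a graph with a cycle}
\end{center}
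\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

{\bf Abstract.} Bondarenko proved that the Sturm-Liouville potentials on a graph with a cycle depend on the characteristic functions in a locally Lipschitz way, provided that a sequence of signs associated with the loop is preserved. We give a short proof of this theorem that uses no results of inverse spectral theory. The boundary edges and the loop are treated by the same estimate on an interval, which follows from two Wronskian identities and Plancherel's theorem. The uniform stability on the boundary edges is obtained along the way.

\section{Introduction} \label{sec:intr}

Let $G$ be the metric graph formed by a loop $e_0$ and by $m \ge 1$ boundary edges $e_1, \dots, e_m$, all attached to one vertex $v_0$. We identify $e_j$ with a segment $[0,T_j]$, $T_j > 0$. The vertex $v_0$ corresponds to both ends of $e_0$ and to the end $T_j$ of every other edge. Denote by $\mathcal L = \mathcal L(\mathbf q)$ the boundary value problem
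\begin{gather} \label{eqv}
-y_j'' + q_j(x) y_j = \la y_j, \quad x \in (0,T_j), \quad j = \overline{0,m}, \\ \label{bc}
y_j(0) = 0, \quad j = \overline{1,m}, \\ \label{mc}
y_0(0) = a y_0(T_0) = y_j(T_j), \quad j = \overline{1,m}, \qquad
y_0'(0) = a^{-1} y_0'(T_0) + \sum_{j=1}^m y_j'(T_j),
\end{gather}
where $\mathbf q = \{q_j\}_0^m$ are real square-integrable potentials and $a \in \mathbb R \setminus \{-1,0,1\}$. We are concerned with the stability of recovering $\mathbf q$ from $m+1$ spectra and a sequence of signs.

For the classical inverse Sturm-Liouville theory we refer to \cite{Mar86, FY01}, and for its extension to graphs, to \cite{Yur05, Kur24}. Uniqueness and a reconstruction procedure for a graph with a cycle are due to Yurko \cite{Yur08}. The local stability was established by Bondarenko \cite[Theorem~2.3]{Bond-cycle}. On the boundary edges, her proof derives a Gelfand-Levitan-type equation from the main equation of the method of spectral mappings and estimates its solution. The passage to the loop uses sampling and the Lipschitz estimates of \cite{SS10, But22}. On the loop, the proof invokes the stability theorem for the quasiperiodic inverse problem \cite{Bond-quasi}, which in turn rests on the local solvability and stability of the inverse Dirichlet problem. Subsequent stability results concern trees \cite{Bond-tree} and star-shaped graphs \cite{CB26, Kuz26}, and they also rely on the method of spectral mappings.

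In this paper, we prove Bondarenko's theorem in full without these tools. The main step is Lemma~\ref{lem:edge}. On a horizontal line in the plane of $\rho = \sqrt\la$, the difference of two Weyl functions splits into three terms. The first is a Fourier transform of the difference of the potentials, the second is orthogonal to the first, and the third is at most half as large as the first if the line is high enough. This gives a Lipschitz estimate at once, with an a priori bound on only one of the potentials. We apply it to each of the $m+1$ edges. Apart from this, we need only textbook facts about the direct problem and the Paley-Wiener functions, which are listed in Section~\ref{sec:prelim}.

Several ideas are taken from earlier work. The order in which the edges are treated is that of \cite{Yur08, Bond-cycle}. Measuring Weyl functions in $L_2$ on a horizontal line comes from \cite{Bond-cycle}. Kuznetsova \cite{Kuz26} obtained an estimate of the type of Lemma~\ref{lem:edge}, for both potentials in a ball, from a reconstruction formula. She also passed through the vertex of a star by algebraic operations with Weyl functions on such a line. Cutting off the potential and viewing the Weyl function as an approximate Laplace transform are ideas of Simon \cite{Sim99} and of Gesztesy and Simon \cite{GS00}, and Lemma~\ref{lem:edge} is a quantitative form of the local Borg-Marchenko theorem. Products of solutions go back to Borg \cite{Borg46}, and absorbing a remainder by a large parameter is familiar from \cite{BK81}. The signs enter through the classical identity \eqref{Hd}, as in \cite{Stan70, Yur08, Bond-quasi}.

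The paper is organized as follows. The theorems are stated in Section~\ref{sec:main}, and Section~\ref{sec:prelim} deals with the direct problem. In Section~\ref{sec:bound}, we prove the estimate on an interval and apply it to the boundary edges. Section~\ref{sec:transit} carries the estimates through the vertex $v_0$. In Section~\ref{sec:loop}, we treat the loop and finish the proof.

\smallskip

We use the following notation:
\begin{itemize}
\item The numbers $m$, $a$, $\{T_j\}_0^m$ are fixed, and all constants may depend on them. We put $\mathbf T := \sum_{j=0}^m T_j$.
\item $L^0_{2,\mathbb R}(G)$ is the set of all $\mathbf q$ with real $q_j \in L_2(0,T_j)$ and $\int_0^{T_j} q_j(t)\,dt = 0$, $j = \overline{0,m}$. Its subset $B_Q$ is defined by the inequalities $\|q_j\|_{L_2(0,T_j)} \le Q$, $j = \overline{0,m}$.
\item A tilde marks objects related to a second potential $\tilde{\mathbf q}$, and $\hat F := F - \tilde F$.
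\item Functions of $\la$ are also regarded as functions of $\rho$, where $\la = \rho^2$. A dot denotes the derivative with respect to $\la$.
\item For $\tau \ge 1$, we put $\Pi := \{\rho \colon \im\rho \ge \tau\}$, $\ga := \{\rho \colon \im\rho = \tau\}$, and $\|F\|_\ga := \|F\|_{L_2(\ga)}$.
\item $C$ and $c$ stand for various positive constants. They depend on the same parameters as the constants in the statement being proved.
\end{itemize}

\section{Main results} \label{sec:main}

Let $\vv_j(x,\la)$ and $S_j(x,\la)$ solve the $j$-th equation in \eqref{eqv} with $\vv_j(0,\la) = S_j'(0,\la) = 1$ and $\vv_j'(0,\la) = S_j(0,\la) = 0$. The symbols $\vv_j$, $\vv_j'$, $S_j$, $S_j'$ without arguments mean the values at $(T_j,\la)$. Put
$$
h := S_0, \qquad d := a\vv_0 + a^{-1}S_0', \qquad H := a\vv_0 - a^{-1}S_0'.
$$
Let $\la_1 < \la_2 < \dots$ be the zeros of $h(\la)$, and let $\sigma_n := \sign H(\la_n) \in \{-1,0,1\}$.

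The characteristic function of $\mathcal L$ is
\begin{equation} \label{defDelta}
\Delta(\la) := (d-2)\prod_{j=1}^m S_j + a h \sum_{l=1}^m S_l' \prod_{\substack{j=1 \\ j \ne l}}^m S_j.
\end{equation}
For $k = \overline{1,m}$, define $\Delta_k(\la)$ by the same formula with $S_k$, $S_k'$ replaced by $\vv_k$, $\vv_k'$. This is the characteristic function of the problem in which the condition $y_k(0) = 0$ is changed to $y_k'(0) = 0$. These functions are determined by the corresponding spectra (see \cite{Yur08, Bond-cycle}).

\begin{ip} \label{ip:main}
Recover $\mathbf q$ from $\Delta(\la)$, $\{\Delta_k(\la)\}_1^m$, and $\{\sigma_n\}_1^\infty$.
\end{ip}

Perturbations of the data are measured by
$$
\de := \|\rho^{m+1}\hat\Delta\|_{L_2(\mathbb R)} + \sum_{k=1}^m \|\rho^m \hat\Delta_k\|_{L_2(\mathbb R)}, \qquad
\de_k := \|\rho^{m+1}\hat\Delta\|_{L_2(\mathbb R)} + \|\rho^m \hat\Delta_k\|_{L_2(\mathbb R)},
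$$
where the norms are taken in the variable $\rho$. Our goal is the following result, which is Theorem~2.3 of \cite{Bond-cycle}.

\begin{thm} \label{thm:loc}
For every $\mathbf q \in L^0_{2,\mathbb R}(G)$, there are $\eps > 0$ and $C > 0$, depending only on $\mathbf q$, with the following property. If $\tilde{\mathbf q} \in L^0_{2,\mathbb R}(G)$, $\tilde\sigma_n = \sigma_n$ for all $n \ge 1$, and $\de \le \eps$, then
$$
\|q_j - \tilde q_j\|_{L_2(0,T_j)} \le C\de, \quad j = \overline{0,m}.
$$
\end{thm}

No bound on $\tilde{\mathbf q}$ is assumed here. On the boundary edges, the signs are not needed and the constants are uniform, so the next statement also contains \cite[Theorem~2.5]{Bond-cycle}.

\begin{thm} \label{thm:bound}
Let $a \in \mathbb R \setminus \{0\}$, $Q > 0$, and $k \in \{1,\dots,m\}$. There are $\eps > 0$ and $C > 0$, depending only on $Q$, such that
$$
\|q_k - \tilde q_k\|_{L_2(0,T_k)} \le C\de_k
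$$
whenever $\mathbf q \in B_Q$, $\tilde{\mathbf q} \in L^0_{2,\mathbb R}(G)$, and $\de_k \le \eps$. If $\tilde{\mathbf q} \in B_Q$, the condition $\de_k \le \eps$ can be dropped.
\end{thm}

We estimate in turn $\hat q_1, \dots, \hat q_m$, then $\hat d$ and $\hat h$, then $\hat H$, and finally $\hat q_0$. The first and the last steps are two applications of Corollary~\ref{cor:edge}.

\section{Preliminaries} \label{sec:prelim}

Consider one equation $-y'' + qy = \rho^2 y$ with $q \in L_2(0,T)$. For the column $Y = (y, y'/\rho)^\top$, it reads
\begin{equation} \label{sys}
Y' = \Bigl(\rho J + \frac{q}{2\rho}(E - J)\Bigr) Y, \qquad
J := \begin{pmatrix} 0 & 1 \\ -1 & 0 \end{pmatrix}, \quad
E := \begin{pmatrix} 0 & 1 \\ 1 & 0 \end{pmatrix}.
\end{equation}
Let $U(x,t)$ be the matrix that maps $Y(t)$ to $Y(x)$. Then $\det U(x,t) = 1$. Variation of constants and Gronwall's inequality give the usual estimate
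\begin{equation} \label{asympt}
U(x,t) = e^{\rho J(x-t)} + O\bigl(|\rho|^{-1} e^{|(x-t)\im\rho|}\bigr), \quad |\rho| \ge 1, \qquad
e^{\rho Jx} = \begin{pmatrix} \cos\rho x & \sin\rho x \\ -\sin\rho x & \cos\rho x \end{pmatrix}.
\end{equation}
The constant in \eqref{asympt} depends only on a bound for the $L_1$-norm of $q$ between $t$ and $x$. On the edge $e_j$, the matrix $U(T_j,0)$ equals
$$
U_j := \begin{pmatrix} \vv_j & s_j \\ \rho^{-1}\vv_j' & S_j' \end{pmatrix}, \qquad s_j := \rho S_j.
$$

We need two more standard facts.

\begin{prop}[{\cite[Chapter~2]{Young80}}] \label{prop:PW}
Let $F(\rho)$ be an entire function of exponential type at most $L$ that belongs to $L_2(\mathbb R)$ or to $L_2(\ga)$. Then $F(\rho) = \int_{-L}^L f(t) e^{i\rho t}\,dt$ with $f \in L_2(-L,L)$, and the norms $\|f\|_{L_2}$, $\|F\|_{L_2(\mathbb R)}$, $\|F\|_\ga$ are equivalent. Moreover,
$$
|F(\rho)| \le C\|F\|_\ga\, e^{L|\im\rho|}, \qquad
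\sum_{n \ge 1} |F(z_n)|^2 \le C\|F\|_\ga^2 \quad \text{if} \quad |z_n - \pi n/L| \le b, \ n \ge 1.
$$
The constants depend only on $L$, $\tau$, and $b$.
\end{prop}

These are the Paley-Wiener theorem and the Plancherel-P\'olya inequality. The latter follows by bounding $|F(z_n)|^2$ by the mean of $|F|^2$ over the unit disk centered at $z_n$.

\begin{prop}[{\cite[Chapter~1]{FY01}}] \label{prop:dir}
The zeros of $h(\la)$ are real and simple, and $\la_n = (\pi n/T_0)^2 + O(1)$. The functions $n\rho_n^{-1}\sin\rho_n t$, where $\rho_n^2 = \la_n$, form a Riesz basis in $L_2(0,T_0)$.
\end{prop}

For the last assertion, recall that the transformation operator maps $\rho^{-1}\sin\rho t$ to $S_0(t,\la)$ for all $\la$. It is the identity plus a Volterra operator with a continuous kernel, so it is boundedly invertible. The eigenfunctions $nS_0(t,\la_n)$ form an orthogonal basis, and their norms are bounded above and below by \eqref{asympt}.

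\begin{lem} \label{lem:direct}
Let $q$ and $\tilde q$ have norms at most $Q$ in $L_2(0,T)$, and let $\int_0^T \hat q(t)\,dt = 0$. Then
$$
\sup_\ga |\hat U(T,0)| + \|\rho\,\hat U(T,0)\|_\ga \le C\|\hat q\|_{L_2(0,T)},
$$
where $C$ depends only on $Q$, $T$, and $\tau$.
\end{lem}

\begin{proof}
Integrate the $t$-derivative of $U(T,t)\tilde U(t,0)$, and then use \eqref{asympt} and $EJ = -JE$. On $\ga$, we get
\begin{align*}
2\rho\,\hat U(T,0) & = \int_0^T \hat q(t)\, U(T,t)(E-J)\tilde U(t,0)\,dt \\
& = \int_0^T \hat q(t) \bigl(e^{\rho J(T-2t)}E - Je^{\rho JT}\bigr)\,dt + O\bigl(|\rho|^{-1}\|\hat q\|_{L_2(0,T)}\bigr).
\end{align*}
This gives the bound for the supremum. The term with $Je^{\rho JT}$ integrates to zero, so the $L_2$-bound follows from Plancherel's theorem and $\rho^{-1} \in L_2(\ga)$.
\end{proof}

\section{Stability on boundary edges} \label{sec:bound}

We begin with a single interval $(0,T)$ and omit the index of the edge. Call a function $M(\rho)$, analytic in $\Pi$, a \emph{Weyl-type function} of $q$ if the solution $\Phi(t) := \vv(t,\la) + M(\rho)S(t,\la)$ satisfies
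\begin{equation} \label{weyl}
|\Phi(T)| + |\Phi'(T)/\rho| = O\bigl(e^{-T\im\rho}\bigr), \quad \rho \in \Pi.
\end{equation}
The constant in \eqref{weyl} will not enter the estimates.

\begin{lem} \label{lem:edge}
For any $T, Q > 0$, there is $\tau_0 \ge 1$ such that the following holds for $\tau \ge \tau_0$. If $\|q\|_{L_2(0,T)} \le Q$, $\tilde q \in L_2(0,T)$, and $M$, $\tilde M$ are Weyl-type functions of $q$, $\tilde q$, then
\begin{equation} \label{key}
\min\bigl\{1, \|\hat q\|_{L_2(0,T)}\bigr\} \le 2e^{2\tau T}\|\hat M\|_\ga.
\end{equation}
\end{lem}

\begin{proof}
We may assume that $\hat M \in L_2(\ga)$. Choose $x \in (0,T]$ so that $\|\hat q\|_{L_2(0,x)}$ equals the left-hand side of \eqref{key}. Then both potentials have norms at most $Q+1$ in $L_2(0,x)$.

\smallskip

\textit{Decomposition of $\hat M$.} By \eqref{asympt}, the solution with $Y(x) = e^{i\rho x}(1,i)^\top$ equals $e^{i\rho t}(1 + O(\rho^{-1}))$ for $t \in [0,x]$, $\rho \in \Pi$. For large $\tau_0$, we can divide it by its value at $t = 0$. This gives a solution $\psi$, analytic in $\Pi$, with
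$$
\psi(0) = 1, \qquad \psi'(x) = i\rho\psi(x), \qquad \psi(t) = e^{i\rho t}\bigl(1 + O(\rho^{-1})\bigr), \quad t \in [0,x].
$$
The same construction gives $\tilde\psi$, and
\begin{equation} \label{prod}
|\psi(t)\tilde\psi(t) - e^{2i\rho t}| \le C_*|\rho|^{-1}e^{-2\tau t}, \quad \rho \in \ga, \quad t \in [0,x],
\end{equation}
where $C_*$ depends only on $Q$ and $T$. We also require that $\tau_0 \ge 4C_*^2T$.

Put $\langle y,z\rangle := yz' - y'z$. The Wronskian $\langle\psi,\Phi\rangle$ is independent of $t$, and at $t = 0$ it equals $M - \psi'(0)$. By \eqref{weyl} and \eqref{asympt}, $\Phi(x)$ and $\Phi'(x)/\rho$ are $O(e^{-x\im\rho})$. Evaluating the Wronskian at $t = x$ for both potentials, we find that
\begin{equation} \label{estg}
g(\rho) := \hat M(\rho) - \hat\psi'(0) = O\bigl(|\rho|e^{-2x\im\rho}\bigr), \quad \rho \in \Pi,
\end{equation}
with a constant whose size is irrelevant. Next, $\langle\psi,\tilde\psi\rangle$ equals $-\hat\psi'(0)$ at $t = 0$, vanishes at $t = x$, and has the derivative $-\hat q\psi\tilde\psi$. Hence $\hat\psi'(0) = -\int_0^x \hat q\psi\tilde\psi\,dt$, that is,
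\begin{equation} \label{split}
\hat M = g - F - R, \qquad
F := \int_0^x \hat q(t)e^{2i\rho t}\,dt, \quad
R := \int_0^x \hat q(t)\bigl(\psi(t)\tilde\psi(t) - e^{2i\rho t}\bigr)\,dt.
\end{equation}

\textit{The term $R$ is small.} We have $\|F\|_\ga = \sqrt\pi\,\|\hat q e^{-2\tau t}\|_{L_2(0,x)}$ by Plancherel's theorem, and $\|\rho^{-1}\|_\ga = \sqrt{\pi/\tau}$. So \eqref{prod} and the Cauchy-Schwarz inequality yield
$$
\|R\|_\ga \le C_*\sqrt{T/\tau}\,\|F\|_\ga \le \tfrac12\|F\|_\ga.
$$
In particular, $g \in L_2(\ga)$.

\smallskip

\textit{The term $g$ is orthogonal to $F$.} For $\chi \in C_0^\infty(0,x)$, three integrations by parts show that $X(\rho) := \int_0^x \chi(t)e^{-2i\rho t}\,dt$ is $O(|\rho|^{-3}e^{2x\im\rho})$ in $\Pi$. By \eqref{estg}, the analytic function $gX$ is $O(|\rho|^{-2})$ in $\Pi$, so $\int_\ga gX\,d\rho = 0$ by Cauchy's theorem. By density and Plancherel's theorem, this equality holds for all $\chi \in L_2(0,x)$. The choice $\chi = \overline{\hat q}\,e^{-4\tau t}$ gives $X = \overline F$ on $\ga$, as required.

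\smallskip

Consequently, \eqref{split} implies
$$
\|F\|_\ga \le \|F - g\|_\ga = \|\hat M + R\|_\ga \le \|\hat M\|_\ga + \tfrac12\|F\|_\ga.
$$
Thus $\|\hat q\|_{L_2(0,x)} \le e^{2\tau T}\|F\|_\ga \le 2e^{2\tau T}\|\hat M\|_\ga$.
\end{proof}

We will use the lemma in the following form.

\begin{cor} \label{cor:edge}
Let $q$, $\tilde q$, $\tau$ be as in Lemma~\ref{lem:edge}, and let $L \ge T$. Let $\al$, $\be$, $\tilde\al$, $\tilde\be$ be analytic and $O(e^{(L-T)\im\rho})$ in $\Pi$. Define the rows
$$
(V,W) := (\al,\be)\,U(T,0), \qquad (\tilde V,\tilde W) := (\tilde\al,\tilde\be)\,\tilde U(T,0).
$$
Suppose that $\rho\hat W$ is an entire function of exponential type at most $L$ and that
\begin{equation} \label{VW}
|V| \le Ke^{L\im\rho}, \qquad |W| \ge K^{-1}e^{L\im\rho}, \qquad \rho \in \Pi.
\end{equation}
Then there are $\eps, C > 0$, depending only on $K$, $L$, $\tau$, such that $\omega := \|\rho\hat V\|_\ga + \|\rho\hat W\|_\ga \le \eps$ implies $\|\hat q\|_{L_2(0,T)} \le C\omega$.
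\end{cor}

\begin{proof}
Proposition~\ref{prop:PW} gives $|\hat W| \le C\omega e^{L\im\rho}$ in $\Pi$, so $|\tilde W| \ge (2K)^{-1}e^{L\im\rho}$ for small $\omega$. Hence $M := -\rho V/W$ and $\tilde M := -\rho\tilde V/\tilde W$ are analytic in $\Pi$. Since $\det U(T,0) = 1$, we have
$$
\begin{pmatrix} \Phi(T) \\ \Phi'(T)/\rho \end{pmatrix}
= \frac1W\, U(T,0)\begin{pmatrix} W \\ -V \end{pmatrix}
= \frac1W \begin{pmatrix} \be \\ -\al \end{pmatrix} = O\bigl(e^{-T\im\rho}\bigr),
$$
and likewise for $\tilde\Phi$. So $M$ and $\tilde M$ are Weyl-type functions. The identity
$$
\hat M = \frac VW \cdot \frac{\rho\hat W}{\tilde W} - \frac{\rho\hat V}{\tilde W}
$$
gives $\|\hat M\|_\ga \le C\omega$. For small $\omega$, the right-hand side of \eqref{key} is less than $1$, and the claim follows.
\end{proof}

Return to the graph, and let $\mathbf q \in B_Q$. Put $D := \rho^m\Delta$ and $D_k := \rho^{m-1}\Delta_k$. Separating the edge $e_k$ in \eqref{defDelta}, we obtain
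\begin{equation} \label{row}
(D_k, D) = (\al_k,\be_k)\,U_k, \qquad
\al_k := P_k\Bigl(d - 2 + as_0\sum_{j \ne k}\frac{S_j'}{s_j}\Bigr), \quad \be_k := as_0P_k, \quad P_k := \prod_{j \ne k}s_j,
\end{equation}
where $j$ runs over $\{1,\dots,m\}\setminus\{k\}$. The denominators in $\al_k$ cancel, so $\al_k$ and $\be_k$ are analytic and $O(e^{(\mathbf T - T_k)\im\rho})$ in $\Pi$ by \eqref{asympt}. Furthermore, uniformly in $\rho \in \Pi$ and $\mathbf q \in B_Q$,
$$
2e^{i\rho T_j}U_j = \begin{pmatrix} 1 & i \\ -i & 1 \end{pmatrix} + O(\tau^{-1}), \qquad
2^{m+1}e^{i\rho\mathbf T}D = i^m\bigl((m+1)a + a^{-1}\bigr) + O(\tau^{-1}).
$$
The number $(m+1)a + a^{-1}$ is nonzero because $a$ is real. \emph{From now on, we fix $\tau$}, depending only on $Q$, so large that Lemma~\ref{lem:edge} applies on every edge and
\begin{equation} \label{lower}
|D| \ge ce^{\mathbf T\im\rho}, \qquad |s_j| \ge ce^{T_j\im\rho}, \quad j = \overline{0,m}, \qquad \rho \in \Pi.
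\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
The functions $\rho\hat D = \rho^{m+1}\hat\Delta$ and $\rho\hat D_k = \rho^m\hat\Delta_k$ are entire of exponential type at most $\mathbf T$. By Proposition~\ref{prop:PW},
\begin{equation} \label{estD}
\|\rho\hat D\|_\ga + \|\rho\hat D_k\|_\ga \le C\de_k.
\end{equation}
Apply Corollary~\ref{cor:edge} to \eqref{row} with $T = T_k$ and $L = \mathbf T$. The bounds \eqref{VW} hold by \eqref{asympt} and \eqref{lower}, with $K$ depending only on $Q$. This proves the first assertion. If $\tilde{\mathbf q} \in B_Q$ and $\de_k > \eps$, then $\|\hat q_k\|_{L_2(0,T_k)} \le 2Q \le 2Q\eps^{-1}\de_k$.
\end{proof}

\section{Transition through the vertex} \label{sec:transit}

In the rest of the paper, $\mathbf q$ and $\tilde{\mathbf q}$ satisfy the hypotheses of Theorem~\ref{thm:loc}, and $Q$ is fixed so that $\mathbf q \in B_Q$. The constants $C$ and $c$ depend only on $\mathbf q$, and so does the meaning of ``small $\de$''.

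\begin{lem} \label{lem:transit}
For small $\de$, we have $\|\rho\hat d\|_\ga + \|\rho^2\hat h\|_\ga \le C\de$.
\end{lem}

\begin{proof}
Write $F \approx \tilde F$ if
$$
\sup_\ga|F| \le C \quad \text{and} \quad \sup_\ga|\hat F| + \|\rho\hat F\|_\ga \le C\de.
$$
For small $\de$, this relation is preserved under sums and products. It is also preserved under $F \mapsto 1/F$ if $|F| \ge c$ on $\ga$.

By \eqref{estD} and Proposition~\ref{prop:PW}, $D \approx \tilde D$ and $D_1 \approx \tilde D_1$. For $j = \overline{1,m}$, Theorem~\ref{thm:bound} gives $\|\hat q_j\|_{L_2(0,T_j)} \le C\de \le 1$, so $U_j \approx \tilde U_j$ entrywise by Lemma~\ref{lem:direct}. Now solve \eqref{row} with $k = 1$:
$$
(\al_1,\be_1) = (D_1,D)\,U_1^{-1}, \qquad s_0 = \frac{\be_1}{aP_1}, \qquad
d = 2 + \frac{\al_1}{P_1} - as_0\sum_{j=2}^m\frac{S_j'}{s_j}.
$$
Here $\det U_1 = 1$, and the denominators are bounded away from zero on $\ga$ by \eqref{lower}. Hence $d \approx \tilde d$ and $s_0 \approx \tilde s_0$. It remains to recall that $s_0 = \rho h$.
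\end{proof}

\section{Stability on the loop} \label{sec:loop}

Since $\vv_0 = (d+H)/(2a)$, Corollary~\ref{cor:edge} will apply to the loop as soon as $\hat H$ is estimated. This is the only step that uses the signs and the condition $a \ne \pm1$.

\begin{lem} \label{lem:H}
For small $\de$, we have $\|\rho\hat H\|_\ga \le C\de$.
\end{lem}

\begin{proof}
\textit{Zeros of $\tilde h$.} For large real $\rho$, the estimate \eqref{asympt} and Cauchy's inequality for derivatives give
$$
\dot h = \frac{T_0\cos\rho T_0}{2\rho^2} + O(\rho^{-3}), \qquad |\dot d| + |\dot H| = O(\rho^{-1}).
$$
By Proposition~\ref{prop:dir}, we can therefore fix $r \in (0,1)$ so that the segments $I_n := [\la_n - r, \la_n + r]$ are disjoint and
\begin{equation} \label{In}
|\dot h| \ge cn^{-2}, \qquad |d| \le C, \qquad |\dot d| + |\dot H| \le Cn^{-1} \qquad \text{on } I_n, \quad n \ge 1.
\end{equation}
Put $\eta_n := \max_{I_n}\bigl(n^2|\hat h| + n|\hat d|\bigr)$. For $\la \in I_n$, we have $|\sqrt\la - \pi n/T_0| \le C$, and so $n \le C\max\{1,|\rho|\}$. Apply Proposition~\ref{prop:PW} to the functions $\hat h$, $\rho^2\hat h$, $\hat d$, $\rho\hat d$ at the points where the maxima are attained. In view of Lemma~\ref{lem:transit}, this gives
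\begin{equation} \label{eta}
\|\{\eta_n\}\|_{l_2} \le C\de.
\end{equation}

By \eqref{In}, the values of $h$ at the ends of $I_n$ have opposite signs and moduli at least $crn^{-2}$. Thus, for small $\de$, the real function $\tilde h = h - \hat h$ has a zero $\tilde\la_{k(n)}$ in every $I_n$. The indices $k(n)$ strictly increase, and $k(n) = n$ for large $n$ by the asymptotics of $\la_n$ and $\tilde\la_n$. Hence $k(n) = n$ for all $n$, and
\begin{equation} \label{estla}
\tilde\la_n \in I_n, \qquad
|\la_n - \tilde\la_n| \le Cn^2|h(\tilde\la_n)| = Cn^2|\hat h(\tilde\la_n)| \le C\eta_n.
\end{equation}

\textit{Use of the signs.} The relation $\det U_0 = 1$ means that
\begin{equation} \label{Hd}
H^2 = d^2 - 4 - 4h\vv_0'.
\end{equation}
Put $H_n := H(\la_n)$ and $\tilde H_n := \tilde H(\tilde\la_n)$. By \eqref{In} and \eqref{estla}, $|d(\la_n) - \tilde d(\tilde\la_n)| \le C\eta_n/n$. Therefore
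$$
|H_n^2 - \tilde H_n^2| = |d^2(\la_n) - \tilde d^2(\tilde\la_n)| \le C\eta_n/n.
$$
By \eqref{asympt}, $|H_n| \to |a - a^{-1}| > 0$, so all the nonzero numbers $H_n$ satisfy $|H_n| \ge c$. Since $\sigma_n = \tilde\sigma_n$, either $H_n = \tilde H_n = 0$ or $|H_n + \tilde H_n| \ge c$. In both cases,
\begin{equation} \label{estHn}
|H_n - \tilde H_n| \le C\eta_n/n.
\end{equation}

\textit{Estimate of $\hat H$.} The odd entire function $\rho\hat H$ belongs to $L_2(\ga)$ by Lemma~\ref{lem:direct}. (We use only the finiteness of its norm, so no uniform bound on $\tilde q_0$ is needed.) By Proposition~\ref{prop:PW},
$$
\hat H(\la) = \int_0^{T_0} f(t)\frac{\sin\rho t}{\rho}\,dt, \qquad
\|\rho\hat H\|_\ga \le CN, \quad N := \|f\|_{L_2(0,T_0)} < \infty.
$$
Differentiating this integral and using \eqref{In}, we see that the $\la$-derivative of $\tilde H = H - \hat H$ is bounded by $C(1+N)/n$ on $I_n$. Together with \eqref{estla} and \eqref{estHn}, this yields
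$$
|\hat H(\la_n)| \le |H_n - \tilde H_n| + |\tilde H(\tilde\la_n) - \tilde H(\la_n)| \le C(1+N)\eta_n/n.
$$
The numbers $n\hat H(\la_n)$ are the inner products of $f$ with the Riesz basis of Proposition~\ref{prop:dir}. Hence, by \eqref{eta},
$$
N \le C\|\{n\hat H(\la_n)\}\|_{l_2} \le C(1+N)\de.
$$
For small $\de$, it follows that $N \le 2C\de$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loc}]
For $j = \overline{1,m}$, the estimate follows from Theorem~\ref{thm:bound}, since $\de_j \le \de$. For $j = 0$, apply Corollary~\ref{cor:edge} with $L = T = T_0$ and $(\al,\be) = (\tilde\al,\tilde\be) = (1,0)$. Then $V = \vv_0 = (d+H)/(2a)$ and $W = s_0 = \rho h$. The bounds \eqref{VW} hold by \eqref{asympt} and \eqref{lower}, and $\omega \le C\de$ by Lemmas~\ref{lem:transit} and~\ref{lem:H}. Thus $\|\hat q_0\|_{L_2(0,T_0)} \le C\de$ for small $\de$.
\end{proof}

\begin{remark}
The mean values of the potentials were used only through Lemma~\ref{lem:direct}. Hence Theorem~\ref{thm:loc} holds for arbitrary real square-integrable potentials such that $\int_0^{T_j}(q_j - \tilde q_j)\,dt = 0$, $j = \overline{0,m}$.
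\end{remark}

\end{document}
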